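\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\wh}{\widehat}
\newcommand{\Lg}[1]{{}^{L}\!#1}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Uniqueness of parameters for parahoric-spherical representations]
{A short proof of the uniqueness of semisimple local Langlands parameters
for parahoric-spherical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Q.~Li's theorem that the usual
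functorial properties leave at most one way of attaching semisimple local
Langlands parameters to parahoric-spherical representations. We compare a
minimal Levi subgroup directly with a product of unit groups of division
algebras. The theorem then follows from one identity between parameters and
the extraction of roots in $\C^\times$. The same identity gives a closed
formula for the parameters, from which their compatibility with parahoric
Satake parameters can be read off.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Formulation of the main result}
Fix a nonarchimedean local field $F$, of any characteristic. The letter $E$
stands for a finite separable extension of $F$, with Weil group $W_E$, inertia
group $I_E$, a geometric Frobenius element $\Phi_E$, and residue cardinality
$q_E$. A connected reductive $E$-group $G$ has a complex dual group $\wh G$ and
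an $L$-group $\Lg G=\wh G\rtimes W_E$. We regard $H^1(W_E,\wh G)$ as the set of
$\wh G$-conjugacy classes of continuous homomorphisms $W_E\to\Lg G$ that split
the projection to $W_E$. Semisimple local Langlands parameters form a subset
of it.

Fargues and Scholze \cite{FS21} attach a semisimple parameter
$\varphi^{FS}_\pi$ to each irreducible smooth representation $\pi$ of $G(E)$.
Suppose that $\pi$ is \emph{parahoric-spherical}, that is, some parahoric
subgroup fixes a nonzero vector. Then $\pi$ also has a Satake parameter
$s(\pi)$, defined by Haines, who conjectured that it is the Frobenius value of
the Langlands parameter \cite[Conjecture 13.1]{Hai15}. Li proved this for
$\varphi^{FS}_\pi$ over $p$-adic fields by means of the following uniqueness
theorem \cite[Main Theorem]{Li22}. Our purpose is to simplify its proof.

\bigskip
\noindent\textbf{Main Theorem} (Li)\textbf{.}
{\it Suppose that, for all $E$ and all connected reductive $G$ over $E$, each
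parahoric-spherical representation $\pi$ of $G(E)$ is assigned a semisimple
parameter $\varphi_\pi$, subject to the following conditions.

\smallskip
\noindent\textup{(i)} On tori, the assignment is the local Langlands
correspondence.

\noindent\textup{(ii)} If $\theta$ is a weakly unramified character of
$(G/G_\der)(E)$, then $\varphi_{\pi\otimes\theta}$ is the image of
$(\varphi_\pi,\varphi_\theta)$ under the map dual to $G\to G\times G/G_\der$.

\noindent\textup{(iii)} If $f\colon G'\to G$ induces an isomorphism of adjoint
groups and $\pi'$ is an irreducible subquotient of $\pi\circ f$, then
$\varphi_{\pi'}=\Lg f\circ\varphi_\pi$.

\noindent\textup{(iv)} For a product of two groups,
$\varphi_{\pi_1\boxtimes\pi_2}=(\varphi_{\pi_1},\varphi_{\pi_2})$.

\noindent\textup{(v)} If $G=\Res_{E'/E}G'$, then the two parameters assigned to
a representation of $G(E)=G'(E')$ match under Shapiro's bijection
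$H^1(W_E,\wh G)\cong H^1(W_{E'},\wh{G'})$.

\noindent\textup{(vi)} If $P$ has Levi factor $M$ and $\pi$ is an irreducible
subquotient of $\Ind_P^G\sigma$, then $\varphi_\pi$ is the image of
$\varphi_\sigma$ under $\Lg M\hookrightarrow\Lg G$.

\smallskip
Then the whole family is determined by the parameters of the trivial characters
of the groups $PGL_{1,D}$, where $D$ runs over the finite-dimensional central
division algebras over all $E$. Moreover, at most one family satisfies
\textup{(i)--(vi)} together with:

\smallskip
\noindent\textup{(vii)} On inner forms of $GL_n$, the assignment is the
semisimplified local Langlands correspondence.

\smallskip
Both assertions also hold for families of Frobenius values, taken in the set
$[\wh G^{I_E}\rtimes\Phi_E]_{\rm ss}/\wh G^{I_E}$ of semisimple classes.}
\bigskip

The proof in \cite[\S4]{Li22} is a chain of five reductions. It passes to a
minimal Levi subgroup, to an arbitrary $z$-extension, to the trivial character,
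to the adjoint group, and finally, by the classification of anisotropic groups,
to $PGL_{1,D}$. Van den Hove follows a similar chain, with a canonical
$z$-extension, to control $\varphi_\pi^{FS}$ on inertia
\cite[Lemma 4.2]{vdH24}.

We keep Li's passage to a minimal Levi subgroup $M$ and the idea of covering
$M$ by a $z$-extension. The change is that we use the classification first, and
build the cover out of the division algebras that it provides. This gives a
diagram
\[
M\longleftarrow N\longrightarrow H\times T,
\]
where $T$ is a torus and $H$ is a product of Weil restrictions of groups
$GL_{1,D}$. Property (iii), applied to the two arrows, replaces the remaining
reductions. The cover also comes with reduced norms, and with these a parameter
of $M$ is recovered from its image in $\Lg N$ by taking roots of complex
numbers.

Several steps of \cite{Li22} thereby disappear: the general existence of
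$z$-extensions, Langlands duality for characters of nonabelian groups, the
exact sequences of abelian and nonabelian cohomology, and the appeals to
$H^1(E,-)=0$ for induced tori and simply connected groups. Property (ii) is not
used, and one argument covers both parameters and Frobenius values.

The proof also computes the parameters. Write $2\rho_M$ for the sum of the
positive coroots of $\wh M$, and $\chi_z$ for the weakly unramified character
of $M(E)$ given by $z\in Z(\wh M)^{I_E}$ (see \S\ref{conv}).

\bigskip
\noindent\textbf{Corollary A.} {\it Assume \textup{(i)--(vii)}. If $M$ is a
minimal Levi subgroup and $\pi$ is an irreducible subquotient of
$\Ind_P^G\chi_z$, then $\varphi_\pi$ is represented by the homomorphism with}
\[
w\mapsto 1\rtimes w\quad(w\in I_E),\qquad
\Phi_E\mapsto z\cdot 2\rho_M(q_E^{1/2})\rtimes\Phi_E .
\]

This recovers the following result, proved for $p$-adic fields in
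\cite[Corollary B and Theorem 5.2]{Li22}; see also \cite[\S4]{vdH24}. We do not
have to verify (i)--(vii) for $\pi\mapsto s(\pi)$.

\bigskip
\noindent\textbf{Corollary B.} {\it For parahoric-spherical $\pi$, the
parameter $\varphi_\pi^{FS}$ has a representative that is trivial on $I_E$ and
whose value at $\Phi_E$ represents $s(\pi)$.}

\subsection{Overview}
The standard facts that we quote are listed in \S\ref{conv}. The Main Theorem
is proved in \S\ref{proof}. The corollaries are deduced in \S\ref{satake},
which plays no part in that proof.

\subsection{Conventions and standard facts}\label{conv}
Parahoric subgroups are the connected ones, as in \cite{Hai15}, and parabolic
induction is normalized. Centers and kernels are scheme-theoretic. We write
$\triv_G$ for the trivial character of $G(E)$, and we drop the subscript from
$W_E$, $I_E$, $\Phi_E$ and $q_E$ when $E$ is fixed.

\smallskip
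\noindent\textbf{(a) Dual groups} (\cite[\S2]{Bo79}, \cite[\S1]{Ko84}).
Dual groups carry $W$-stable pinnings. The homomorphisms $f$ used below have
$W$-equivariant duals $\wh f$ that respect the pinnings and map centers to
centers, and $\Lg f=\wh f\rtimes\mathrm{id}$. A central torus $Z\subset N$
gives an exact sequence $1\to\wh{N/Z}\to\wh N\to\wh Z\to1$. If $N_\der$ is
simply connected, the dual of $N\to N/N_\der$ is an isomorphism onto
$Z(\wh N)$.

\smallskip
\noindent\textbf{(b) Weakly unramified characters} (\cite[\S7]{Ko97}).
The Kottwitz homomorphism $\kappa_G\colon G(E)\to X^*(Z(\wh G)^I)$ is
functorial in $G$, and is the valuation for $G=\Gm$. A character is
\emph{weakly unramified} if it is trivial on $\ker\kappa_G$. This kernel
contains all parahoric subgroups, so such characters are parahoric-spherical.
Since $\C^\times$ is divisible, they are exactly the characters
$\chi_z(g)=\kappa_G(g)(z)$ with $z\in Z(\wh G)^I$. Functoriality says that
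$\chi_z\circ f=\chi_{\wh f(z)}$.

\smallskip
\noindent\textbf{(c) Cuspidal support} (\cite[\S11.5]{Hai14}).
Every parahoric-spherical representation of $G(E)$ is a subquotient of
$\Ind_P^G\chi$, where $P$ is a minimal parabolic subgroup with Levi factor $M$
and $\chi$ is a weakly unramified character of $M(E)$. The group $M_\ad$ is
anisotropic.

\smallskip
\noindent\textbf{(d) Anisotropic groups} (\cite[4.6]{BT87}, together with
\cite[Theorem 24.3]{Mil17}).
Every anisotropic adjoint $E$-group has the form
$\prod_{i=1}^r\Res_{E_i/E}PGL_{1,D_i}$, with $E_i/E$ finite separable and
$D_i$ a central division algebra over $E_i$.

\section{Proof of the Main Theorem}\label{proof}

We prove the following slightly stronger statement.

\begin{thm}\label{unique}
Consider two families of maps from parahoric-spherical representations to the
sets $H^1(W_E,\wh G)$, both satisfying \textup{(iii)--(vi)}. If they agree on
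tori and on the trivial characters of all the groups $GL_{1,D}$, then they are
equal.
\end{thm}

\subsection{A cover built from division algebras}\label{cover}
Let $M$ be a connected reductive $E$-group with $M_\ad$ anisotropic. By (d) we
have $M_\ad=H/Z$, where
\[
H=\prod_{i=1}^r\Res_{E_i/E}GL_{1,D_i},\qquad
Z=Z(H)=\prod_{i=1}^r\Res_{E_i/E}\Gm .
\]
Put $N=M\times_{M_\ad}H$. The projections $p\colon N\to M$ and
$h\colon N\to H$ are surjective, with central kernels $Z$ and $Z(M)$. Thus $N$
is connected reductive, being an extension of $M$ by a torus, and $p$ and $h$
induce isomorphisms of adjoint groups. The central isogeny $N_\der\to H_\der$
has a simply connected target, so $N_\der$ is simply connected.

Let $a\colon N\to T=N/N_\der$ be the quotient map, and set
$f=(h,a)\colon N\to H\times T$. This map also induces an isomorphism of adjoint
groups. By (a), $\wh a$ identifies $\wh T$ with $Z(\wh N)$. So for each
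$z\in Z(\wh M)^I$ there is $y\in\wh T^I$ with $\wh p(z)=\wh a(y)$, and (b)
gives
\begin{equation}\label{chars}
\chi_z\circ p=\chi_y\circ a=(\triv_H\boxtimes\chi_y)\circ f .
\end{equation}

\begin{lem}\label{root}
Composition with $\Lg p$ is an injection $H^1(W,\wh M)\to H^1(W,\wh N)$.
\end{lem}

\begin{proof}
We use the exact sequence $1\to\wh M\to\wh N\to\wh Z\to1$. Let
$\varphi,\varphi'\colon W\to\Lg M\subset\Lg N$ be conjugate by $g\in\wh N$.
Both become $w\mapsto1\rtimes w$ in $\Lg Z$, so the image $\bar g$ of $g$ lies
in $\wh Z^W=(\C^\times)^r$.

Let $n_i$ be the degree of $D_i$. The reduced norms define
$\nu\colon N\to H\to Z$, whose restriction to $Z$ is the $n_i$-th power on the
$i$-th factor. Hence $\wh\nu\colon\wh Z\to Z(\wh N)$, followed by the map to
$\wh Z$, sends $(t_i)\in(\C^\times)^r$ to $(t_i^{n_i})$. Choose $t_i$ with
$t_i^{n_i}=\bar g_i$. The element $c=\wh\nu((t_i))$ is central in $\wh N$ and
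fixed by $W$, so it is central in $\Lg N$. It has the same image in $\wh Z$ as
$g$. Therefore $gc^{-1}$ lies in $\wh M$ and conjugates $\varphi$ to
$\varphi'$.
\end{proof}

\subsection{Conclusion of proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By (c) and (vi), it is enough to compare the families on a character $\chi_z$
of $M(E)$, with $M$ as in \S\ref{cover}. Apply (iii) to the two outer terms of
\eqref{chars}, and then (iv). For either family we obtain
\begin{equation}\label{key}
\Lg p\circ\varphi_{\chi_z}=\Lg f\circ(\varphi_{\triv_H},\varphi_{\chi_y}).
\end{equation}
The families agree on $\chi_y$ because $T$ is a torus, and they agree on
$\triv_H$ by (iv) and (v). By Lemma \ref{root}, they agree on $\chi_z$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Two families satisfying (i) agree on tori. If they agree on the trivial
character of $PGL_{1,D}$, then by (iii) they agree on that of $GL_{1,D}$. If
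both satisfy (vii), they agree on the latter by hypothesis. In either case
Theorem \ref{unique} applies.

Families of Frobenius values are a special case. For $x\in\wh G^I$, define a
homomorphism $[x]\colon W\to\Lg G$ by
\[
[x](\Phi^kw)=(x\rtimes\Phi)^k(1\rtimes w)\qquad(k\in\mathbb Z,\ w\in I).
\]
An element of $\wh G$ conjugating $[x]$ to $[x']$ commutes with $1\rtimes I$,
so it lies in $\wh G^I$. Thus $x\rtimes\Phi\mapsto[x]$ embeds
$(\wh G^I\rtimes\Phi)/\wh G^I$ in $H^1(W,\wh G)$, with image the classes of
cocycles trivial on $I$. The maps in (iii)--(vi) preserve such cocycles, and
their restrictions to these subsets are the corresponding maps on Frobenius
values. So the previous paragraph applies to these families too.
\end{proof}

\begin{rmk}
The conclusion of Lemma \ref{root} is known for every $z$-extension, by
cohomological arguments; see \cite[Lemma 4.1]{Li22} and \cite[\S2.6]{Kal22}.
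Divisibility of $\C^\times$ is used for a related lifting of inertia invariants
in the proof of \cite[Theorem 5.2]{Li22}, and the embedding
$x\rtimes\Phi\mapsto[x]$ is the inflation map used after that proof. Treating a
twist as a restriction along $G\to G\times G/G_\der$, as in \eqref{chars}, is
the device of \cite[\S IX.6]{FS21}. It shows that (ii) follows from (iii) and
(iv).
\end{rmk}

\section{The formula and parahoric Satake parameters}\label{satake}

As in \cite{Li22}, class field theory is normalized so that uniformizers
correspond to geometric Frobenius elements. Thus $|\Phi|=q^{-1}$, and the local
Langlands correspondence for a torus sends $\chi_y$ to $[y]$
\cite[\S3.3.1]{Hai14}. For any group $G$, the element
$e_G=2\rho_G(q^{1/2})\in\wh G$ is fixed by $W$, because the pinning is
$W$-stable.

\begin{proof}[Proof of Corollary A]
Keep the notation of \S\ref{cover}. The trivial character of $D_i^\times$
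corresponds under Jacquet--Langlands to the Steinberg representation of
$GL_{n_i}(E_i)$. By (vii), its parameter is therefore
$w\mapsto2\rho_{GL_{n_i}}(|w|^{-1/2})$. The norm $|\cdot|$ on $W_E$ restricts
to the norm on $W_{E_i}$, so (iv) and (v) show that $\varphi_{\triv_H}$ is
$w\mapsto2\rho_H(|w|^{-1/2})\rtimes w$, which is $[e_H]$. By (i),
$\varphi_{\chi_y}=[y]$.

Both $\wh h$ and $\wh p$ match up positive coroots, so
$\wh h(e_H)=e_N=\wh p(e_M)$. Now \eqref{key} reads
\[
\Lg p\circ\varphi_{\chi_z}=[\,\wh h(e_H)\,\wh a(y)\,]=[\,\wh p(z e_M)\,]
=\Lg p\circ[z e_M].
\]
Lemma \ref{root} gives $\varphi_{\chi_z}=[ze_M]$, and (vi) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary B]
We identify $\overline{\mathbb Q}_\ell$ with $\C$ so that the square root of
$q$ chosen in \cite{FS21} is positive. The family $\varphi^{FS}$ satisfies
(i)--(vi), and (vii) for $GL_n$, by \cite[Theorem I.9.6]{FS21}. The preceding
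proof uses (vii) only for the trivial character of $D^\times$. That case
follows from compatibility with the Jacquet--Langlands correspondence, which is
\cite[Theorem 6.6.1]{HKW22} in characteristic zero and \cite[Theorem D]{LH23}
in positive characteristic. Hence $\varphi_\pi^{FS}=[ze_M]$ for a subquotient
$\pi$ of $\Ind_P^G\chi_z$.

Let $T^*\subset B^*$ be a maximal torus and a Borel subgroup, defined over $E$,
of the quasi-split inner form of $G$. View weakly unramified characters of
$M(E)$ and $T^*(E)$ as elements of $Z(\wh M)^I\subset\wh{T^*}{}^I$ and of
$\wh{T^*}{}^I$. By definition \cite[\S\S8--9]{Hai15}, $s(\pi)$ is the class of
$\delta_{B^*}^{-1/2}\delta_P^{1/2}z\rtimes\Phi$, where $\delta$ denotes the
modulus character.

For an $E$-rational character $\lambda$, fact (b) gives
$|\lambda|^{1/2}=\chi_{\lambda(q^{-1/2})}$, where on the right $\lambda$ is
read as a central cocharacter of the dual group. Since
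$\delta_{B^*}=|2\rho_G|$ and $\delta_P=|2\rho_G-2\rho_M|$, the element
$\delta_{B^*}^{-1/2}\delta_P^{1/2}z$ is represented by
\[
2\rho_G(q^{1/2})\cdot(2\rho_G-2\rho_M)(q^{-1/2})\cdot z=ze_M .\qedhere
\]
\end{proof}

\end{document}
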